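\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\SLR}{SL(2,\mathbb R)}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{The exact error exponent for pairs of saddle connections\\ of typical flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an ergodic $\SLR$-invariant measure on a stratum. For almost every surface, we show that the number of pairs of saddle connections of length at most $R$ and bounded virtual area is the sum of a quadratic term, finitely many powers of $R$ coming from Laplace eigenvalues below $2/9$, and an error $O(R^{4/3+\eps})$. The exponent $4/3$ is optimal on almost every surface, unless the measure is carried by a closed orbit. On closed orbits we obtain an expansion with error $O(R^{1+\eps})$.
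\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification:}} 32G15, 30F30, 37D40.

\section{Introduction}

Let $\HH$ be a connected component of a stratum of translation surfaces $(X,\omega)$ of area one. An oriented saddle connection $\gamma$ has a holonomy vector $z_\gamma=\int_\gamma\omega$, and $\Lambda_\omega\subset\mathbb C$ denotes the set of these vectors. The \emph{virtual area} of two vectors is $|z\wedge w|=|\Imm(\bar zw)|$. For a fixed $A>0$ we study
\[
N_A(\omega,R)=\#\{(z,w)\in\Lambda_\omega^2:\ |w|\le|z|\le R,\ |z\wedge w|\le A\}.
\]
Throughout, $\mu$ is an ergodic $\SLR$-invariant probability measure on $\HH$. By Eskin and Mirzakhani \cite{EMi}, it is the affine measure of an affine invariant orbifold $\MM$.

\subsection{History and prior results}

The number of single saddle connections has quadratic order of growth, by Masur \cite{Ma}. Its asymptotics were found in mean by Veech \cite{Ve} and almost everywhere by Eskin and Masur \cite{EM}. Nevo, R\"uhr and Weiss \cite{NRW} added a power saving. For pairs, Athreya, Fairchild and Masur \cite{AFM} proved almost sure quadratic asymptotics for the Masur--Veech measure. Bonnafoux then treated all measures, with an error term.

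\begin{thm}[{\cite[Theorem 1.2]{Bo}}]\label{old}
There are $c_\mu(A)$ and $\kappa>0$ such that, for $\mu$-almost every $\omega$,
\[
N_A(\omega,R)=c_\mu(A)R^2+O_\omega(R^{2-\kappa}).
\]
\end{thm}

No value of $\kappa$ is given there. More recently, Gottlieb Fenves \cite{GF} proved quadratic asymptotics, with explicit constants, on Veech surfaces and on certain Diophantine torus covers. That paper also announces joint work with Fairchild, Katipearachchi and Masur producing surfaces with superquadratic growth, so that a null set has to be excluded. For single saddle connections on Veech surfaces, an error term $O(R^{4/3})$ follows from the theory of Eisenstein series; see \cite{BNRW}. We know of no earlier lower bound for the error in Theorem \ref{old}.

\subsection{The error term for general invariant measures}

The Casimir operator acts on the rotation invariant functions of $L^2(\mu)$ as the foliated hyperbolic Laplacian. Avila and Gou\"ezel \cite{AG} proved that, for each $\delta>0$, its spectrum in $[0,1/4-\delta]$ consists of finitely many eigenvalues of finite multiplicity. We write the eigenvalues below $1/4$ as $s_j(1-s_j)$, with
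\[
1=s_0>s_1\ge s_2\ge\dots>1/2,
\]
and we choose real orthonormal eigenfunctions $\phi_0=1,\phi_1,\phi_2,\dots$. The list may stop at $s_0$. Only finitely many $s_j$ exceed $2/3$.

\begin{thm}\label{main}
Let $\mu$ be an ergodic $\SLR$-invariant probability measure and let $A>0$. There are constants $c_j(A)$, depending on $\mu$, such that the following holds for $\mu$-almost every $\omega$ and every $\eps>0$.
\begin{enumerate}
\item[(1)] We have
\[
N_A(\omega,R)=c_\mu(A)R^2+\sum_{2/3<s_j<1}c_j(A)\phi_j(\omega)R^{2s_j}+E(\omega,R),
\]
where $E(\omega,R)=O_{\omega,\eps}(R^{4/3+\eps})$.
\item[(2)] If $\mu$ is not carried by a closed orbit, then
\[
\lim_{T\to\infty}\frac{\log\sup_{1\le R\le T}|E(\omega,R)|}{\log T}=\frac43 .
\]
Moreover, for every finite sum $p(R)=\sum a_iR^{\beta_i}$ with $\beta_i\le2$, we have
$\sup_{1\le R\le T}|N_A(\omega,R)-p(R)|\ge T^{4/3-\eps}$ for all large $T$.
\item[(3)] If $\mu$ is carried by a closed orbit, then
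\[
N_A(\omega,R)=c_\mu(A)R^2+\sum_{1/2<s_j<1}c_j(A)\phi_j(\omega)R^{2s_j}+O_{\omega,\eps}(R^{1+\eps}).
\]
\end{enumerate}
\end{thm}

Since the $\phi_j$ are linearly independent, this determines the best exponent in Theorem \ref{old}.

\begin{cor}
If $\mu$ is not carried by a closed orbit, the supremum of the admissible $\kappa$ in Theorem \ref{old} is
\[
\min\big(\{2/3\}\cup\{2-2s_j:\ 2/3<s_j<1,\ c_j(A)\ne0\}\big).
\]
In particular it equals $2/3$ if the Laplacian has no eigenvalue in $(0,2/9)$.
\end{cor}

We do not decide for which measures the secondary terms are really present, and we do not claim that the exponent in (3) is optimal.

\subsection{Review of the proof}

The exponent $4/3$ comes from thin cylinders. A typical surface should have about one cylinder of circumference $R^{1/3}$ and area $R^{-2/3}$. It is crossed by about $R^{2/3}$ saddle connections of length at most $R$, and any two of them have bounded virtual area. Athreya, Cheung and Masur \cite{ACM} observed that cylinders obstruct the third moment of Siegel--Veech transforms. Quasi-null subspaces play a similar role for quadratic forms of signature $(2,2)$ \cite{EMM}.

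Section \ref{sec:tail} gives the moment bound that we need. In Section \ref{sec:upper} we use the fibered trapezoid of \cite{AFM} to express the count as a circle average. We expand this average spectrally on each level set of the Siegel--Veech transform, which proves (1).

The difficulty in (2) is that the other pairs might cancel the contribution of one cylinder. In Section \ref{sec:blocks} we show that the large values of the transform come essentially from unions of cylinders, on which the holonomy vectors form arithmetic progressions. Each such union contributes approximately a piecewise quadratic function of $R$. In Section \ref{sec:lower} we detect a single jump of the second derivative of their sum. Closed orbits are treated in Section \ref{sec:closed}.

\subsection{Short saddle connections and Siegel--Veech measures}\label{sec:SV}

Implied constants may depend on $\mu$, on $A$ and on fixed auxiliary parameters. The word \emph{mean} refers to $\mu$, and $\chi$ denotes a characteristic function. We write $T=e^t\ge1$, $g_t=\operatorname{diag}(T,T^{-1})$, $r_\theta$ for the rotations, and
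\[
A_tf(\omega)=\frac1{2\pi}\int_0^{2\pi}f(g_tr_\theta\omega)\,d\theta .
\]
This operator is symmetric on rotation invariant functions.

Let $N(\omega,r)$ be the number of oriented saddle connections of length at most $r$, and let $l(\omega)$ be the length of the shortest one. Let $m_0$ bound the number of oriented saddle connections in a family without crossings. In particular at most $m_0$ of them are parallel.

\begin{thm}[{\cite[Theorem 5.1]{EM}, in the form of \cite{AFM} and \cite[Lemma 3.3]{Bo}}]\label{EM}
For $\delta>0$ and $r\le L_0$ we have $N(\omega,r)\ll_{\delta,L_0}(r/l(\omega))^{1+\delta}$.
\end{thm}

Let $\TT=T_\omega\MM\cap H^1(X,\Sigma;\mathbb R)$, where $\Sigma$ is the set of zeros. A relative homology class $\gamma$ defines a functional $[\gamma]\in\TT^*$. Saddle connections are \emph{independent} if their functionals are. Two non-parallel saddle connections are independent.

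\begin{thm}[{Dozier \cite[Theorem 1.3]{Do}}]\label{Dozier}
The surfaces having $k$ independent saddle connections of lengths at most $\eps_1,\dots,\eps_k$ form a set of measure $O(\eps_1^2\cdots\eps_k^2)$.
\end{thm}

The mean of a sum over an $\SLR$-equivariant family of vectors, or of tuples of vectors, is an integral against an invariant measure \cite{Ve,ACM}. For vectors it is a multiple of the Lebesgue measure $dz$. For tuples it is a superposition of the invariant measures of the orbits. On the orbit $\{w=\xi z\}$, with $\xi$ real, this measure is $dz$. On the orbit $\{z\wedge w=a\}$, with $a\neq0$, dividing $dz\,dw$ by $da$ gives
\begin{equation}\label{haar}
dz\,d\xi=\frac{dr\,dr'\,d\theta}{|\cos\varphi|},\qquad\text{where }\ \xi=\Ree\frac wz,\quad z=re^{i\theta},\quad w=r'e^{i(\theta+\varphi)} .
\end{equation}

\subsection{Cylinders}

Call $\omega$ \emph{generic} if it is not a self-crossing point of $\MM$ and if any two integral relative classes with parallel holonomies have proportional functionals. If $[\gamma]$ and $[\gamma']$ are independent, then $z_\gamma\wedge z_{\gamma'}$ is a nonzero polynomial in period coordinates. So the generic surfaces form an invariant set of full measure.

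Cylinders are always maximal. Let $C_1,\dots,C_k$ be all the cylinders in one direction of a generic surface, with cores $\gamma_i$, circumferences $c_i$ and heights $h_i$. They form a class of $\MM$-parallel cylinders. Let $\gamma_i^*$ be the relative cohomology class given by intersection with $\gamma_i$, and put
\[
W=\Big\{(t_i)\in\mathbb R^k:\ \sum t_ic_i\gamma_i^*\in\TT\Big\}.
\]

\begin{thm}[{Wright \cite{Wr}; Mirzakhani--Wright \cite[Theorem 5.1]{MW}, see also \cite{CW}}]\label{MW}
The space $W$ contains the vector of moduli $(h_i/c_i)$ and is defined over $\mathbb Q$. Given $\MM$, there are finitely many possibilities for $W$ and for the ratios $c_i/c_j$.
\end{thm}

\begin{thm}[{Vorobets \cite[Theorem 1.3]{Vo}}]\label{Vo}
Consider a closed translation surface of area $a$ whose singular and marked points have total angle $2\pi m$. It has a cylinder of circumference at most $2^{2^{4m}}\sqrt a$ and area at least $a/m$.
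\end{thm}

\section{Siegel--Veech transforms are in $L^q(\HH,\mu)$ for $q<3$}\label{sec:tail}

Integrability with some exponent above $2$ is proved in \cite{ACM,Bo}, and the range $q<3$ is obtained in \cite{ACM} in rank one. We need this range for every $\mu$, uniformly in the radius.

Let $\Omega_k(r)$ be the set of surfaces with $k$ independent saddle connections of length at most $r$. The shortest saddle connection can be exchanged into any independent family. So Theorem \ref{Dozier} gives $\mu(\Omega_k(r)\cap\{l\le x\})\ll x^2r^{2k-2}$, and hence
\begin{equation}\label{doz}
\int_{\Omega_k(r)}(r/l)^p\,d\mu\ll r^{2k}\qquad(0\le p<2).
\end{equation}

If $|z|\le L$ and $r_\theta z$ is within an angle $T^{-2}$ of the vertical, then $|g_tr_\theta z|\le2L/T$. This happens for a proportion at least $1/(2T^2)$ of the angles $\theta$. Therefore
\begin{equation}\label{sector}
N(\cdot,L)\le2T^2A_t\big[N(\cdot,2L/T)\big].
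\end{equation}
On the other hand, $|g_tr_\theta z|\le r/T$ forces $|z|\le r$, and it holds for a proportion at most $r/(T^2|z|)$ of the angles. Summing over dyadic ranges of $|z|$ with Theorem \ref{EM}, we get for bounded $r$
\begin{equation}\label{cusp}
A_t\chi_{\{l\le r/T\}}\ll T^{-2}(r/l)^{1+\delta}.
\end{equation}

Let $F_r(\omega)=N(\omega,r)$ if this number exceeds $m_0$, and $F_r(\omega)=0$ otherwise. The function $F_r$ vanishes outside $\Omega_2(r)$.

\begin{lem}\label{tail}
For $0<q<3$ and $L\le L_0$ we have $\int F_L^q\,d\mu\ll_{q,L_0}L^4$. In particular $N(\cdot,L)\in L^q(\mu)$.
\end{lem}

\begin{proof}
The support of $F_L$ has measure $O(L^4)$. Let $n\ge4m_0$, $T^2=n/(4m_0)$ and $r=2L/T$, and let $\delta$ be small. Suppose $N(\omega,L)\ge n$. Then $A_tF_r(\omega)\ge1$ by \eqref{sector}. By Theorem \ref{EM} we also have $l(\omega)\le r'/T$, where $r'=Crn^\delta$ is bounded.

We use the symmetry of $A_t$. As the left side of \eqref{cusp} is at most $1$, we may raise its right side to the power $1-3\delta$. This gives
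\[
\mu\{N(\cdot,L)\ge n\}\le\int F_r\,A_t\chi_{\{l\le r'/T\}}\,d\mu
\ll n^{-1+4\delta}\int_{\Omega_2(r)}(r/l)^{(1+\delta)(2-3\delta)}d\mu\ll L^4n^{-3+4\delta},
\]
by \eqref{doz}. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\section{Effectivization of the counting}\label{sec:upper}

\subsection{Circle averages of functions with small support}

\begin{dfnt}
Let $0<\beta\le1$. A function $f$ on $\HH$ is \emph{controlled by $\beta$} if it vanishes outside a rotation invariant set of measure at most $\beta$, and if each function $\theta\mapsto f(r_\theta\omega)$ has supremum norm and total variation at most $1$.
\end{dfnt}

\begin{lem}\label{spectral}
There are linear functionals $b_j$, with $b_0(f)=\int f\,d\mu$, such that the following holds. Let $0<\eps<1$ and let $f$ be controlled by $\beta$. Then
\begin{equation}\label{expansion}
\Big\|T^2A_tf-\sum_{s_j>1/2+\eps/4}b_j(f)T^{2s_j}\phi_j\Big\|_2\ll_\eps T^{1+\eps}\beta^{1/2}.
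\end{equation}
For the indices $j$ in this sum,
\begin{equation}\label{coeff}
|b_j(f)|T^{2s_j}\ll_\eps T^2\|f\|_1+T^{1+\eps}\beta^{1/2},\qquad |b_j(f)|\ll_\eps\beta^{s_j-\eps}.
\end{equation}
\end{lem}

\begin{proof}
Write $f=\sum f_m$, where $f_m$ has weight $m$ under rotations. The bound on the variation gives $\|f_m\|_2\ll\beta^{1/2}/(1+|m|)$.

Decompose $L^2(\mu)$ into irreducible representations. The operator $A_t$ kills those without a rotation invariant vector. Each of the others has a parameter $s\in(\frac12+i\mathbb R)\cup(\frac12,1]$. If $s\neq1$, it has an orthonormal basis of weight vectors $e_m$, with $m$ even. The standard model of the representation on the circle gives $A_te_m=\gamma_mI_me_0$, where
\[
I_m=\frac1{2\pi}\int_0^{2\pi}\frac{e^{im\theta}\,d\theta}{(T^2\sin^2\theta+T^{-2}\cos^2\theta)^{s}},\qquad
|\gamma_m|^2=\prod_{0\le i<|m|/2}\Big|\frac{i+1-s}{i+s}\Big|\le1,
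\]
and $\gamma_m$ does not depend on $t$. If $\Ree s\le1/2+\eps/4$, then $|I_m|\ll T^{-1+\eps/2}$ uniformly.

Now let $s=s_j<1$. The substitution $u=\tan\theta$ gives $I_0=k(s)T^{2s-2}+O(T^{-2s})$ for a constant $k(s)$. We have $|I_m|\le I_0$, and
\[
|I_m-I_0|\ll T^{-2s}\int_0^{\pi/2}\min(1,|m|\theta)\,\theta^{-2s}d\theta\ll T^{-2s}|m|^{2s-1}.
\]
For $m\neq0$ it follows that
\[
|I_m-k(s)T^{2s-2}|\ll\min(T^{2s-2},T^{-2s}|m|^{2s-1})\le T^{-1}|m|^{s-1/2}.
\]
Since $|\gamma_m|\ll(1+|m|)^{1/2-s}$, we get $\gamma_mI_m=k(s)\gamma_mT^{2s-2}+O(T^{-1})$ uniformly in $m$.

In the representation with $e_0=\phi_j$, put $b_j(f)=k(s_j)\sum_m\gamma_m\langle f,e_m\rangle$. Summing the estimates above over $|m|\le T^4$ costs a factor $1+\log T$. The remaining weights contribute $O(T^{-2}\beta^{1/2})$ to $\|A_tf\|_2$ and $O(T^{2-4s_j}\beta^{1/2})$ to $b_j(f)$. This proves \eqref{expansion}.

We have $\|A_tf\|_1\le\|f\|_1\le\beta$, and the finitely many $\phi_j$ in \eqref{expansion} are linearly independent in $L^1$. This gives the first bound in \eqref{coeff}. The second is the case $T=\beta^{-1/2}$ of the first.
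\end{proof}

\subsection{Counting an invariant family of pairs}

From now on $L=A+6$ and $\Phi=N(\cdot,L)$. A \emph{family of pairs} is a measurable choice of sets $\PP_\omega\subset\{(z,w)\in\Lambda_\omega^2:|z\wedge w|\le A\}$ such that $\PP_{g\omega}=g\PP_\omega$. Let $N_\PP(\omega,R)$ count its pairs with $|w|\le|z|\le R$. Let $\Phi_\PP(\omega)$ count those with $|z|,|w|\le L$.

\begin{prop}\label{count}
Let $1<q\le2$ and $1/q<\sigma<1$, and suppose that $\Phi_\PP\in L^q(\mu)$. There are constants $c_j(\PP)=O(\|\Phi_\PP\|_q)$, whose values do not depend on $q$ and $\sigma$, such that
\[
E_\PP(R)=N_\PP(\cdot,R)-\sum_{s_j>\sigma}c_j(\PP)R^{2s_j}\phi_j
\]
satisfies, for large $T$ and uniformly in $\PP$,
\[
\sup_{T\le R\le2T}\|E_\PP(R)-E_\PP(T)\|_1\ll T^{2\sigma}\|\Phi_\PP\|_q .
\]
If $\sigma>2/3$, the supremum may be taken inside the norm.
\end{prop}

\begin{proof}
\emph{Reduction to a circle average.} For $\rho\le4$, let $\hat h_\rho(\omega)$ be the number of pairs of $\PP_\omega$ such that
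\[
1<\Imm z\le\rho,\qquad|\Ree z|\le\Imm z,\qquad|\Imm w|\le\Imm z .
\]
These pairs satisfy $|z|,|w|\le L$. A rotating pair enters this region a bounded number of times. So $\hat h_\rho$ and its variation along circles are $O(\Phi_\PP)$. Put $\tilde N(\rho)=\pi T^2A_t\hat h_\rho$.

Take a pair with $|z|>T$ and write $w=(\xi+i\nu)z$, so that $|\nu|\le AT^{-2}$. The pair $g_tr_\theta(z,w)$ satisfies the second condition for a proportion $\arctan(T^{-2})/\pi$ of the angles. For these angles,
\[
(1-T^{-4})\frac{|z|}T\le\Imm(g_tr_\theta z)\le\frac{|z|}T,\qquad
\frac{\Imm(g_tr_\theta w)}{\Imm(g_tr_\theta z)}=\xi+O(|\nu|T^{-2}).
\]
So the third condition is equivalent to $|w|\le|z|$, unless $\nu\ne0$ and $||\xi|-1|\ll T^{-4}$. Hence, for $1\le\rho\le4$,
\begin{equation}\label{sandwich}
\tilde N(\rho(1-T^{-4}))-D\le N_\PP(\cdot,\rho T)-N_\PP(\cdot,T)\le\tilde N(\rho)+D .
\end{equation}
Here $D$ is a sum over the pairs with $T<|z|\le5T$ and $|\xi|\le2$, and does not depend on $\rho$. The exceptional pairs above and those with $|z|\le T(1+2T^{-4})$ have weight $O(1)$. The others have weight $O(T^{-4})$.

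On each orbit, we use Section \ref{sec:SV} to compare these sets with $\{1\le|z|\le2,\ |\xi|\le2\}$. This shows that $D$ and $\tilde N(\rho)-\tilde N(\rho(1-T^{-4}))$ have mean $O(T^{-2}\|\Phi_\PP\|_1)$.

\emph{One level set.} Take $\eps>0$ with $\sigma-\eps>1/q$, and also with $\sigma-\eps>2/3$ if $\sigma>2/3$. For $\lambda=1,2,4,\dots$ let $B_\lambda=\{\lambda\le\Phi_\PP<2\lambda\}$ and $\beta=\mu(B_\lambda)$. For a suitable constant $C$, the functions $f_\rho=\hat h_\rho\chi_{B_\lambda}/(C\lambda)$ and their differences are controlled by $\beta$. Put $x=T^2\beta$. We claim that
\begin{equation}\label{level}
\Big\|T^2A_tf_\rho-\sum_{s_j>\sigma}b_j(f_\rho)T^{2s_j}\phi_j\Big\|_1\ll x^\sigma\beta^{-\eps},
\end{equation}
and that a supremum over $\rho$ may be inserted in the norm if $\sigma>2/3$.

By \eqref{coeff}, $|b_j(f_\rho)|T^{2s_j}\ll x^{s_j}\beta^{-\eps}$. If $x\le1$, both claims follow from this, from $0\le f_\rho\le f_4$ and from $\|T^2A_tf_4\|_1\le x$. If $x>1$, the terms of \eqref{expansion} with $s_j\le\sigma$ fit into the right side of \eqref{level}. So does the error, because $T^\eps x^{1/2}=x^{(1+\eps)/2}\beta^{-\eps/2}$. This proves \eqref{level}.

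For the supremum, let $k=\lceil x^{1/3}\rceil$. The function $\rho\mapsto\int f_\rho\,d\mu$ is continuous and nondecreasing. So we can cut $[1,4]$ into $k$ intervals on which it increases by at most $\beta/k$. The largest of the errors in \eqref{expansion} at the endpoints has $L^2$ norm $O(k^{1/2}T^\eps x^{1/2})$. On each interval $A_tf_\rho$ is monotone in $\rho$, and by \eqref{coeff} each $b_j(f_\rho)T^{2s_j}$ varies by $O(x/k+T^\eps x^{1/2})$. So the supremum over $\rho$ of the error in \eqref{expansion} has $L^1$ norm $O(T^\eps x^{2/3})$. The claim follows.

\emph{Summation.} Since $\mu(B_\lambda)\le\min(1,(\|\Phi_\PP\|_q/\lambda)^q)$, we have $\sum_\lambda\lambda\,\mu(B_\lambda)^{\sigma-\eps}\ll\|\Phi_\PP\|_q$. So for $s_j>\sigma$ the series $a_j(\rho)=\pi\sum_\lambda b_j(\hat h_\rho\chi_{B_\lambda})$ converges and is $O(\|\Phi_\PP\|_q)$. Summing \eqref{level} gives
\[
\Big\|\tilde N(\rho)-\sum_{s_j>\sigma}a_j(\rho)T^{2s_j}\phi_j\Big\|_1\ll T^{2\sigma}\|\Phi_\PP\|_q,
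\]
with a supremum inside if $\sigma>2/3$. For fixed $\rho$, the same bound holds for $N_\PP(\cdot,\rho T)-N_\PP(\cdot,T)$ by \eqref{sandwich}.

Split $[T,\rho\rho'T]$ at $\rho T$ and let $T\to\infty$. We find $a_j(\rho\rho')=a_j(\rho)+\rho^{2s_j}a_j(\rho')$ for $\rho,\rho'\in[1,2]$. The left side is symmetric in $\rho$ and $\rho'$, so $a_j(\rho)=c_j(\PP)(\rho^{2s_j}-1)$ for a constant $c_j(\PP)$. The proposition now follows from \eqref{sandwich}.
\end{proof}

\subsection{End of the estimation}\label{sec:endupper}

Let $\PP$ be the family of all pairs. By Lemma \ref{tail}, $\Phi_\PP\le\Phi^2$ lies in $L^q$ for every $q<3/2$. So Proposition \ref{count} applies with any $\sigma\in(2/3,1)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\sup_{T\le R\le2T}|E_\PP(R)-E_\PP(T)|\le T^{2\sigma+\eps}
\]
for all large $T=2^n$. Summing over $n$ and letting $\sigma$ decrease to $2/3$ proves part (1) of Theorem \ref{main}.

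\section{Surfaces with many short saddle connections}\label{sec:blocks}

\subsection{Blocks of cylinders}

Let $\omega$ be generic. For a cylinder $C$, let $P(C)\subset\TT^*$ be the plane spanned by its core and by a saddle connection joining its two boundary components inside $C$. By genericity, $P(C)$ contains the functional of every saddle connection in $\overline C$.

\begin{lem}\label{unique}
There is $\alpha_0\in(0,1)$ such that, if $C$ has area less than $\alpha_0$ and $P(C')=P(C)$, then $C'$ is parallel to $C$. The ratio of their moduli then belongs to a fixed finite subset of $\mathbb Q$.
\end{lem}

\begin{proof}
Suppose that $P(C')=P(C)$ and that the cylinders are not parallel. We may assume that $C=C_1$ is horizontal and $C'$ is vertical. Let $C_i$ be the horizontal cylinders and $C'_k$ the vertical ones.

The classes $\sum h_i\gamma_i^*$ and $\Imm\omega$ belong to $\TT$ and agree on $P(C)$. So they agree on every vertical core $\gamma_k'$. This means that each $C'_k$ lies in $\bigcup\overline{C_i}$. By symmetry $\bigcup\overline{C_i}=\bigcup\overline{C'_k}$. The boundary of this set is both horizontal and vertical, so the set is $X$.

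Let $t\in W$ with $t_1=0$. Then $\sum t_ic_i\gamma_i^*$ vanishes on $P(C)$, hence on each $\gamma'_k$. Multiplying by the height of $C'_k$ and summing over $k$ gives $\sum t_ic_i^2=0$. Thus $\sum t_i(c_i/c_1)^2=\varkappa t_1$ on $W$ for some $\varkappa$, which lies in a finite set by Theorem \ref{MW}. Evaluating at the vector of moduli gives $1=\varkappa h_1c_1$. So the area of $C$ is bounded below.

If $C_1$ and $C_2$ are parallel and have the same plane, then $t_1=0$ implies $t_2=0$ on $W$. So the ratio of their moduli is a rational number determined by $W$.
\end{proof}

\begin{dfnt}
A \emph{block} $Z$ is the union of the closures of all cylinders with a given plane, provided its area $\alpha_Z$ is less than $\alpha_0$. We write $\pm v_Z$ for the holonomy of its longest core. We write $\Lambda_Z$ for the set of holonomy vectors of the saddle connections that are contained in $Z$ and are not parallel to $v_Z$.
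\end{dfnt}

The cylinders of a block are parallel. The ratios of their circumferences, and of their heights, lie in finite sets. Every cylinder of sufficiently small area belongs to a block.

\begin{lem}\label{iso}
For every $m$ there is $\eps_0>0$ with the following property. Let $Y$ be a compact translation surface with boundary, of area $a$, whose cone points and corners have total angle at most $m$. Suppose that, for some $x>0$, its boundary consists of horizontal segments of total length at most $\eps_0x$ and vertical segments of total length at most $\eps_0a/x$. Then the interior of $Y$ contains a regular closed geodesic whose holonomy $z$ satisfies $|\Ree z|\le x/\eps_0$ and $|\Imm z|\le a/(\eps_0x)$.
\end{lem}

\begin{proof}
After applying a diagonal matrix, we may assume that $a=x=1$. Glue each boundary segment of $Y$ by a translation to the corresponding segment of a copy of $Y$ rotated by $\pi$, and mark the corners. Theorem \ref{Vo}, applied to the largest component, gives a cylinder of circumference $O_m(1)$ and height $\gg_m1$. If $\eps_0$ is small, the glued segments are too short to cross it. So it lies in one of the two copies.
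\end{proof}

If a subsurface of $X$ is bounded by saddle connections, then it contains the maximal cylinder around any regular closed geodesic of its interior. We use this without further mention.

\begin{lem}\label{progression}
For every block $Z$, the set $\Lambda_Z$ is a disjoint union of arithmetic progressions
\[
z_i+\mathbb Z\,\tau p_iv_Z\quad(1\le i\le k),\qquad p_i=\frac{v_Z\wedge z_i}{\alpha_Z}\ne0,\quad\tau>0.
\]
The tuple $(k,\tau,p_1,\dots,p_k)$ belongs to a finite set depending only on $\MM$.
\end{lem}

\begin{proof}
Apply a linear map so that the cylinders of $Z$ are horizontal, with circumferences and heights $\asymp1$. We first show that a saddle connection in $Z$ crosses cylinders a bounded number of times. After a shear we may assume that it is vertical.

The vertical trajectories that enter $Z$ through its boundary, followed until they leave it, fill at most $m_1=O(1)$ rectangles. Let $Q$ be a large constant. Choose $H\in\{Q,Q^2,\dots,Q^{m_1+1}\}$ such that no rectangle has height in $(H,QH]$. Let $Y$ be the complement in $Z$ of the rectangles of height at most $H$.

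If our saddle connection is longer than $H$, then $Y$ has positive area $a\ll1$. Its vertical boundary has length at most $2m_1H$. Its horizontal boundary consists of the bases and tops of the tall rectangles, so it has length at most $2a/(QH)$. For large $Q$, Lemma \ref{iso} applies with $x=\eps_0a/(2m_1H)$. It gives a closed geodesic in $Z$ with horizontal holonomy $O(1/Q)$, which therefore is not horizontal. Its cylinder lies in $Z$, so it has the same plane as the cylinders of $Z$. This contradicts Lemma \ref{unique}.

So the number of crossings is bounded, and $(v_Z\wedge z)/\alpha_Z$ lies in a fixed finite set for $z\in\Lambda_Z$. By Lemma \ref{unique}, some Dehn multitwist is an affine automorphism of $Z$ with derivative
\[
z\mapsto z+\tau\,\frac{v_Z\wedge z}{\alpha_Z}\,v_Z,
\]
where $\tau$ lies in a finite set. After applying a power of it, a non-horizontal saddle connection of $Z$ has $\Ree z/\Imm z$ bounded. It then winds a bounded number of times at each crossing. This leaves boundedly many homotopy classes, hence boundedly many orbits of the multitwist. Their holonomies are progressions of the stated form, and any two of these are equal or disjoint.
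\end{proof}

\subsection{The number of blocks}

\begin{lem}\label{density}
The mean number of blocks with $\alpha_Z\le\alpha$ and $|v_Z|\le r$ equals $d(\alpha)r^2$, where $d(\alpha)\ll\alpha$. The mean number of those that are parallel to a second block of area at most $\alpha$ is $O(\alpha^2r^2)$. If $\mu$ is not carried by a closed orbit, then $d(\alpha)\gg\alpha$ for small $\alpha$.
\end{lem}

\begin{proof}
By invariance both means are proportional to $r^2$. So it suffices to count the blocks with $\sqrt\alpha\le|v_Z|\le2\sqrt\alpha$. By Theorem \ref{EM}, a surface has $O((\sqrt\alpha/l)^{3/2})$ of them. If there is one, the surface lies in $\Omega_2(C\sqrt\alpha)$. A second parallel block has comparable circumference and a different plane, so it puts the surface in $\Omega_3(C\sqrt\alpha)$. The upper bounds follow from \eqref{doz}.

For the lower bound we have $\dim\TT\ge3$. Take a generic $\omega_0$ with horizontal cylinders $C_1,\dots,C_k$, where $k\geq1$. If they do not cover the surface, let $t=-(h_i/c_i)\in W$. If they do, then $W$ is isomorphic to the kernel of $[\gamma_1]$ in $\TT$, so $\dim W\ge2$. In that case take a nonzero $t\in W$ with $\sum t_ic_i^2=0$. In both cases some $t_i$ is negative.

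Put $\eta=\sum t_ic_i\gamma_i^*$. The flow $\omega\mapsto\omega+is\,z_{\gamma_1}(\omega)\eta$ on $\TT\otimes\mathbb C$ is unipotent, so it preserves Lebesgue measure. It changes the moduli of the $C_i$ at constant speeds. It does not change their circumferences or their complement. Start from a small neighbourhood of $\omega_0$ and follow the flow until the first modulus vanishes. The surfaces obtained lie in $\MM$, and by the choice of $t$ their areas are $\asymp1$. The points reached during the last interval of time $\alpha$ form a set of Lebesgue measure $\gg\alpha$. At each of them some $C_i$ has circumference $\asymp1$ and area $O(\alpha)$.

A surface with one distinguished $C_i$ arises from boundedly many of these points. Indeed, fix a triangulation of $\omega_0$ containing the boundaries of the $C_i$. It persists, with edges of bounded length. There are boundedly many choices for the other cylinders. Their circumferences are $\asymp1$ and their complement stays in a compact family of shapes. So only boundedly many saddle connections are available as edges. Rescaling to area one, we obtain $d(C\alpha)\gg\alpha$.
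\end{proof}

\subsection{Most short saddle connections lie in one block}

The next lemma is a variant of the construction of complexes in \cite{KMS}; compare also \cite[Section 3]{Vo}.

\begin{lem}\label{complex}
Let $r>0$, $\lambda\ge10$ and $r_i=r\lambda^i$. On any surface of $\HH$ there are $i\le m_0$ and a family $\Gamma$ of non-crossing saddle connections of length at most $r_i$ with the following property. Let $Y$ be the union of the closed complementary triangles of $\Gamma$. Then every saddle connection of length at most $r_{i+1}/2$ belongs to $\Gamma$ or is contained in $Y$.
\end{lem}

\begin{proof}
Choose $\Gamma_0\subset\Gamma_1\subset\cdots$, with $\Gamma_i$ maximal among the non-crossing families of saddle connections of length at most $r_i$. For some $i\le m_0$ we have $\Gamma_i=\Gamma_{i+1}$; call this family $\Gamma$. Let $D$ be the completion of a complementary component that is not a triangle. No saddle connection of length at most $r_{i+1}$ has its interior in the interior of $D$.

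Every corner of $D$ has angle at least $\pi$. Otherwise, sweep out the triangle spanned by the two edges of the corner, using segments parallel to its third side. No edge of $\Gamma$ enters the swept region before a zero is met. If a zero other than the vertices is met, it is joined to the corner by a saddle connection of length at most $r_i$ inside $D$. If not, the third side is a saddle connection of length at most $2r_i$. It then belongs to $\Gamma$, and $D$ is a triangle. Both cases are impossible.

So the universal cover of $D$ is CAT(0), and its boundary components are geodesics. Suppose that a saddle connection of length at most $r_{i+1}/2$ passes through the interior of $D$. Take a maximal segment of it in that interior, and extend its ends along the boundary to the nearest zeros. The homotopic geodesic in $D$ is a chain of saddle connections of total length at most $r_{i+1}$. So it is constant or runs along one boundary component. By uniqueness of geodesics in the universal cover, our segment lies in the boundary. This is a contradiction.
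\end{proof}

Let $\Phi^*(\omega)$ be the minimum, over the blocks $Z$ of $\omega$, of the number of oriented saddle connections of length at most $L$ with holonomy outside $\Lambda_Z$. Put $\Phi^*=\Phi$ if there is no block. The next statement says that removing one block improves the exponent $3/2$ used in Section \ref{sec:endupper}.

\begin{prop}\label{structure}
There is $q>3/2$ such that $\Phi\,\Phi^*\in L^q(\mu)$.
\end{prop}

\begin{proof}
Let $\zeta=1/(100(m_0+3))$ and $\delta=\zeta/100$. We show that, for large $n$,
\begin{equation}\label{goal}
\int_{\{n\le\Phi<2n\}}\Phi^*\,d\mu\ll n^{-2-\delta/2}.
\end{equation}
Since $(\Phi\Phi^*)^q\le\Phi^{2q-1}\Phi^*$, this gives the result for $q<3/2+\delta/4$. Put
\[
\lambda=n^\zeta,\quad T^2=n^{1-\delta},\quad r=2L/T,\quad r_i=r\lambda^i,\quad r_*=r_{m_0+3}=rn^{1/100}.
\]

If $\Phi\ge n$, a shortest saddle connection $\gamma$ has length $l\le Cr/T$, by Theorem \ref{EM}. By Theorem \ref{Dozier}, the surfaces that also have a saddle connection of length at most $n^{-2/3}$ not parallel to $\gamma$ contribute $O(n^{-7/3+2\delta})$ to \eqref{goal}. Let $B$ be the set of the other generic surfaces with $n\le\Phi<2n$. By Lemma \ref{tail}, $\mu(B)\ll n^{-3+\delta/2}$.

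For $\omega\in B$ put $\omega_\theta=g_tr_\theta\omega$. Call $\theta$ \emph{bad} if one of the following holds, and \emph{good} otherwise:
\begin{enumerate}
\item[(i)] $\omega_\theta\in\Omega_3(r_*)$;
\item[(ii)] $r_\theta z_\gamma$ is within an angle $1/\lambda$ of the vertical;
\item[(iii)] for some $i\le m_0$, a saddle connection not parallel to $\gamma$ has length at most $r_i$ on $\omega_\theta$ and is crossed by no saddle connection of length at most $r_{i+1}/2$ on $\omega_\theta$.
\end{enumerate}

\emph{Bad angles are rare.} By the symmetry of $A_t$, \eqref{cusp} and \eqref{doz}, the pairs $(\omega,\theta)$ satisfying (i) have measure $O(T^{-2}r_*^6)=O(n^{-7/2})$.

For (iii) we use the sparse cover argument of \cite{KMS,MiW}. Fix $\omega$ and $i$, and take angles modulo $\pi$. Let $e$ be a saddle connection, of length $|e|$ on $\omega$, that satisfies (iii) for some angle $\theta_e$. All such angles lie within $\delta_e=2r_i/(T|e|)$ of the angle that makes $e$ vertical. Let $J_e$ be the interval with that centre and radius $\lambda\delta_e/20$. It is short, because $|e|\ge n^{-2/3}$. If $J_e$ meets $J_{e'}$ and $|e'|\le|e|$, then the length of $e'$ on $\omega_{\theta_e}$ is at most
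\[
T|e'|(1+\lambda/10)\delta_{e'}+|e|/T\le(3+\lambda/5)r_i\le r_{i+1}/2 .
\]
So $e'$ does not cross $e$. Hence no angle lies in more than $m_0$ of the intervals, and $\sum\delta_e\ll1/\lambda$. Altogether, the bad pairs $(\omega,\theta)$ have measure $O(n^{-3+\delta}/\lambda)$.

\emph{Good angles see one block.} Let $\theta$ be good. Let $e$ be a saddle connection not parallel to $\gamma$, of length at most $L$ on $\omega$ and at most $r$ on $\omega_\theta$. We claim that $e$ lies in a block parallel to $\gamma$ that depends only on $\omega$.

The length of $\gamma$ on $\omega_\theta$ is $O(r)$. As (i) fails, all saddle connections of length at most $r_*$ on $\omega_\theta$ have their functionals in the plane $P$ spanned by $[\gamma]$ and $[e]$. Apply Lemma \ref{complex} to $\omega_\theta$. As (iii) fails, every edge of $\Gamma$ that is not interior to $Y$ is parallel to $\gamma$. So $Y$ contains $e$, its boundary is parallel to $\gamma$, and its area is $O(r_i^2)$.

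Every cylinder in $Y$ has plane $P$. By Lemma \ref{unique} these cylinders are all parallel, so there are finitely many of them. The flow in the direction of $\gamma$ splits $Y$ into cylinders and minimal components. A minimal component would contain infinitely many cylinders: make $\gamma$ horizontal and apply Lemma \ref{iso} with $x\to\infty$. So $Y$ is a union of cylinders parallel to $\gamma$, and it lies in the block with plane $P$.

Lemma \ref{iso} with $x\asymp r_i$ shows that one of these cylinders has circumference $O(r_i)$ on $\omega_\theta$. By Theorem \ref{MW}, so does every cylinder parallel to $\gamma$. Let $C$ be any cylinder parallel to $\gamma$ of height at most $L$ on $\omega$. Such cylinders exist, since $e$ crosses one. As (ii) fails, $C$ has height $O(\lambda/T)$ on $\omega_\theta$. So a saddle connection of length at most $r_*$ joins its boundary components, and $P=P(C)$. This description of $P$ does not involve $\theta$ or $e$, which proves the claim.

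\emph{Conclusion.} By the claim and the proof of \eqref{sector}, every $\omega\in B$ satisfies
\[
\Phi^*(\omega)\ll T^2\Big(1+\int_{\theta\text{ bad}}F_r(\omega_\theta)\,d\theta\Big).
\]
Separate the values $F_r\le\lambda^{1/2}$ from the others. For the others, use $F_r\le\lambda^{-1/8}F_r^{5/4}$, the symmetry of $A_t$ and \eqref{cusp}. This gives
\[
\int_B\Phi^*d\mu\ll n^{-2-\delta/2}+n^{-2}\lambda^{-1/2}+\lambda^{-1/8}\int_{\Omega_2(r)}F_r^{5/4}(r/l)^{1+\delta}d\mu .
\]
Apply H\"older's inequality with exponents $9/4$ and $9/5$, then Lemma \ref{tail} and \eqref{doz}. The last integral is $O(r^4)=O(n^{-2+2\delta})$. This proves \eqref{goal}.
\end{proof}

\section{Lower bound for the error term}\label{sec:lower}

\subsection{Oscillating sums}

By \eqref{haar}, the lengths of two non-parallel vectors vary independently along an orbit. This gives cancellation without any spectral theory.

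\begin{lem}\label{wave}
Consider a measurable equivariant family of nonzero vectors $u$, with invariant real weights $b_u$ and with $O(1)$ members on each line through the origin. Let $M_1$ and $M_2$ be the means of $\sum_{|u|\le8T}b_u^2$ and of $\big(\sum_{|u|\le8T}|b_u|\big)^2$. Let $V\ge4$.
\begin{enumerate}
\item[(a)] Let $\psi$ be smooth and supported in $[-1,1]$, with $\int x^i\psi(x)\,dx=0$ for $0\le i<k$. Then $S(\rho)=\sum_ub_u\psi(V(|u|/T-\rho))$ satisfies
\[
\int\sup_{1\le\rho\le2}|S(\rho)|^2\,d\mu\ll_{\psi,k} M_1+V^{-k}M_2 .
\]
\item[(b)] The sum of $|b_ub_{u'}|$ over the non-parallel $u,u'$ with $T/2\le|u|,|u'|\le3T$ and $||u|-|u'||\le2T/V$ has mean $O(V^{-1/2}M_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the orbits $\{u\wedge u'=a\}$ with $|a|\le9T^2$ matter. On each of them, the measure \eqref{haar} gives mass $\gg T^2$ to $\{|u|,|u'|\le8T\}$. So a bound $O(T^2\epsilon)$ for the integral over every such orbit gives a bound $O(\epsilon M_2)$ for the mean.

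The density in \eqref{haar} is $(1-a^2/(rr')^2)^{-1/2}$. Its integral in $r'$ over an interval of length $4T/V$ is $O(TV^{-1/2})$. This proves (b).

For (a), split $S$ with a smooth partition of unity on the circle of directions, subordinate to arcs of length $\pi/4$. Fix $\rho$ and expand the square of one piece. By the Cauchy--Schwarz inequality, the parallel terms have mean $O(M_1/V)$. On a non-parallel orbit we obtain
\begin{equation}\label{osc}
\iint\psi(V(r/T-\rho))\,\psi(V(r'/T-\rho))\,G\Big(\frac a{rr'}\Big)\,dr\,dr'.
\end{equation}
Here $G$ is a fixed smooth function with compact support, because $|\varphi|\le\pi/4$. By Taylor's formula and the vanishing moments, \eqref{osc} is $O(T^2V^{-k-2})$. So $|S(\rho)|^2$ has mean $O(M_1/V+V^{-k-2}M_2)$. The same bound holds for $|S'(\rho)/V|^2$, with $\psi'$ in place of $\psi$. We conclude with the inequality
\[
\sup_{[1,2]}|S|^2\ll V\int_1^2\big(|S|^2+|S'/V|^2\big)\,d\rho.\qedhere
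\]
\end{proof}

\subsection{A piecewise quadratic model for the count}

Let $T$ be large and put $K=T^{1/2}$. Let $\PP_1$ consist of the pairs $(z,w)\in\Lambda_Z^2$ with $K\alpha_Z<|z\wedge w|\le A$, where $Z$ ranges over all blocks. By genericity such a pair determines the plane of $Z$, hence $Z$ itself. Let $\PP_2$ consist of the other pairs of virtual area at most $A$.

\paragraph{The pairs of $\PP_2$.} By Lemma \ref{progression}, each $z\in\Lambda_Z$ has $O(K)$ partners $w\in\Lambda_Z$ with $|z\wedge w|\le K\alpha_Z$. So
\[
\Phi_{\PP_2}\ll\Phi\,\Phi^*+\min(\Phi^2,K\Phi).
\]
Take $q\in(3/2,2)$ as in Proposition \ref{structure}. We have $\min(\Phi^2,K\Phi)\le K^{2-3/q+\eps}\Phi^{3/q-\eps}$. So Lemma \ref{tail} gives $\|\Phi_{\PP_2}\|_q\ll K^{2-3/q+\eps}$. Proposition \ref{count} with $\sigma=1/q+\eps$ then gives an error $O(T^{1+1/(2q)+3\eps})$. Hence there is $\delta_1\in(0,1/3)$ such that
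\begin{equation}\label{rest}
\sup_{T\le R\le2T}\|E_{\PP_2}(R)-E_{\PP_2}(T)\|_1\ll T^{4/3-\delta_1},\qquad c_j(\PP_2)=O(T).
\end{equation}

\paragraph{The pairs of $\PP_1$.} With the notation of Lemma \ref{progression}, put for $x>0$
\[
\Psi_Z(x)=\sum_{i,j}\frac1{\tau^2|p_ip_j|}\operatorname{Leb}\{(y,y')\in\mathbb R^2:\ |y'|\le|y|\le x,\ |p_jy-p_iy'|\le1\}.
\]
Only finitely many functions arise in this way. Each is $C^1$ and piecewise quadratic. It is a positive multiple of $x^2$ for small $x$, and it is affine for large $x$. So its third derivative on $(0,\infty)$ is a nonzero finite combination of Dirac masses:
\begin{equation}\label{dirac}
\Psi_Z'''=\sum_{x\in X_Z}J_x\delta_x,\qquad X_Z\ne\emptyset,\quad J_x\ne0 .
\end{equation}

Only the blocks with $\alpha_Z<A/K$ contribute to $\PP_1$. By Lemma \ref{density}, outside a set $\Omega'$ of measure $O(1/K)$ they all satisfy $|v_Z|\ge1$. Consider such a block, and write $c=|v_Z|$ and $\alpha=\alpha_Z$. In orthonormal coordinates along $v_Z$, the $i$-th progression consists of vectors $z=(y,p_i\alpha/c)$, where $y$ has spacing $\tau|p_i|c$. Thus $|z|=|y|+O(c)$. For $w=(y',p_j\alpha/c)$ we have $z\wedge w=(p_jy-p_iy')\alpha/c$.

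We now count lattice points in polygons. The number of pairs in $\Lambda_Z^2$ with $|w|\le|z|\le R$ and $|z\wedge w|\le a$ is
\[
(a/\alpha)^2\,\Psi_Z\big(\alpha R/(ac)\big)+O(1+R/c),
\]
uniformly in $a$. So the contribution of $Z$ to $N_{\PP_1}(\omega,R)$ is $M_Z(R)+O(1+R/c)$, where
\[
M_Z(R)=\frac{A^2}{\alpha^2}\Psi_Z\Big(\frac{\alpha R}{Ac}\Big)-K^2\Psi_Z\Big(\frac R{Kc}\Big).
\]

Suppose that $R\le2T$ and $c\ge CT/K$, with $C$ a large constant. Then the contribution of $Z$ vanishes, because $|z\wedge w|\ll R\alpha/c$. So does $M_Z(R)$, because both arguments are in the range where $\Psi_Z$ is a multiple of $x^2$. By Lemma \ref{density}, the sum of $T/c$ over the remaining blocks has mean $O(T^2/K^2)=O(T)$. Setting $M=\sum_{\alpha_Z<A/K}M_Z$, we get
\begin{equation}\label{model}
\int_{\HH\setminus\Omega'}\ \sup_{T\le R\le2T}|N_{\PP_1}(\omega,R)-M(R)|\,d\mu\ll T .
\end{equation}

\paragraph{Kinks.} To each block with $\alpha_Z<A/K$ and each $x\in X_Z$ we attach four weighted vectors, called \emph{kinks}:
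\[
u=\pm\frac{xA}{\alpha_Z}v_Z\ \text{ with }\ b_u=\frac{A^2x^2J_x}{2\alpha_Z^2},\qquad\quad
u=\pm xKv_Z\ \text{ with }\ b_u=-\frac{K^2x^2J_x}2 .
\]
They form an equivariant family with $O(1)$ members on each line. By \eqref{dirac},
\begin{equation}\label{kinks}
R^2M'''(R)=\sum_ub_u\,\delta_{|u|}.
\end{equation}
A kink of the first kind has $|b_u|\asymp\alpha_Z^{-2}$ and $|u|\asymp|v_Z|/\alpha_Z$. A kink of the second kind has $|b_u|\asymp K^2=T$ and $|u|\asymp K|v_Z|$. We apply Lemma \ref{density} to geometric ranges of $\alpha_Z$. It shows that the mean number of kinks with $|b_u|\ge B$ and $|u|\le r$ is
\begin{equation}\label{kinkdensity}
\ll B^{-3/2}r^2 .
\end{equation}
If $\mu$ is not carried by a closed orbit and $B/T$ is large, this mean is also $\gg B^{-3/2}r^2$. Indeed $d(\alpha)-d(\alpha/C)\gg\alpha$ for a large constant $C$.

\subsection{An isolated kink}

Assume now that $\mu$ is not carried by a closed orbit. Fix $0<\eta<\delta_1/100$ and put
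\[
Q=T^\eta,\qquad B=(T^2/Q)^{2/3},\qquad B_0=(T^2/Q^5)^{2/3},\qquad V=Q^{24}.
\]
Fix $k$ such that $V^k\ge T^{10}$, and fix $\psi$ as in Lemma \ref{wave}(a) with $\psi(0)=1$. Let $S(\rho)$ be the corresponding sum over all kinks. We call an event \emph{likely} if its complement has measure $O(T^{-c})$ for some $c=c(\eta)>0$.

\begin{lem}\label{isolated}
It is likely that $|S(\rho)|\ge B$ for some $\rho\in[5/4,7/4]$.
\end{lem}

\begin{proof}
Call a kink \emph{heavy} if $|b_u|\ge B_0$, and \emph{light} otherwise.

For the light kinks, \eqref{kinkdensity} gives $M_1\ll T^2B_0^{1/2}=B^2Q^{-1/3}$. There are $O(N(\omega,CT))$ kinks of length at most $8T$. So $M_2\ll B_0^2T^4$, by \eqref{sector} and Lemma \ref{tail}. By Lemma \ref{wave}(a), it is likely that the light kinks contribute at most $B$ to $|S(\rho)|$ for every $\rho$.

Since $B_0/T\to\infty$, heavy kinks are of the first kind. A heavy kink with $|u|\le16$ comes from cylinders of circumference $O(B_0^{-1/2})$ and height $\gg1$. Two such cylinders cannot cross each other. So the number $f_0$ of these kinks is bounded, and $f_0/C$ is controlled by some $\beta\asymp B_0^{-3/2}$. As in \eqref{sector}, there are at most $2T^2A_tf_0$ heavy kinks of length at most $8T$. By Lemma \ref{spectral}, this function has $L^2$ norm $O(T^\eps Q^5)$ for every $\eps>0$.

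Apply Lemma \ref{wave}(b) to the heavy kinks, with weights $1$. The resulting bound is $O(T^{2\eps}Q^{-2})$. So it is likely that no two non-parallel heavy kinks have lengths in $[T,2T]$ within $T/V$ of each other. By Lemma \ref{density}, two distinct parallel blocks both have heavy kinks of length at most $2T$ only on a set of measure $O(T^2B_0^{-2})$. So it is likely that this does not happen either. Finally, two heavy kinks of the same block are opposite, or the ratio of their lengths is bounded away from $1$.

It remains to find a kink of weight at least $B$. Let $f$ count the kinks with $|b_u|\ge B$ in the trapezoid $\{4/3\le\Imm u\le5/3,\ |\Ree u|\le\Imm u\}$. Then $f/C$ is controlled by some $\beta\asymp B^{-3/2}$, and $T^2\int f\,d\mu\asymp Q$. Lemma \ref{spectral} gives
\[
\Big\|T^2A_tf-T^2\int f\,d\mu\Big\|_2\ll T^\eps Q^{s}
\]
for every $\eps>0$, where $s=s_1<1$, or $s=1/2$ if there is no $s_1$. So it is likely that $A_tf>0$. In that case there is a kink $u$ with $|b_u|\ge B$ and $\rho=|u|/T\in[5/4,7/4]$.

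On the intersection of these likely events, the only heavy kinks contributing to $S(\rho)$ are $\pm u$. So $|S(\rho)|\ge2B-B=B$.
\end{proof}

\subsection{End of the proof of the lower bound}

For $\rho\in[5/4,7/4]$ define
\[
\DD_\rho F=\int_T^{2T}F(R)\,\frac{d^3}{dR^3}\Big[R^2\psi\big(V(R/T-\rho)\big)\Big]dR .
\]
This functional kills constants, and it satisfies
\begin{equation}\label{filter}
|\DD_\rho F|\ll\frac{V^3}T\int_T^{2T}|F|\,dR,\qquad|\DD_\rho(R^\beta)|\ll_\beta T^\beta V^{-k}.
\end{equation}
The second bound follows from integration by parts and the vanishing moments.

By \eqref{kinks} we have $\DD_\rho M=-S(\rho)$. By \eqref{rest}, \eqref{model} and \eqref{filter},
\[
\int_{\HH\setminus\Omega'}\sup_\rho\big|\DD_\rho\big(N_A(\omega,\cdot)-M\big)\big|\,d\mu\ll V^3T^{4/3-\delta_1}\le BT^{-\eta}.
\]
Together with Lemma \ref{isolated}, this shows that $\sup_\rho|\DD_\rho N_A(\omega,\cdot)|\ge B/2$ is a likely event. By the Borel--Cantelli lemma, it occurs almost surely for all large $T=2^n$.

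Take such an $\omega$, and any finite sum $p(R)=\sum a_iR^{\beta_i}$ with $\beta_i\le2$. Then \eqref{filter} gives, for all large $T=2^n$,
\[
\frac1T\int_T^{2T}|N_A(\omega,R)-p(R)|\,dR\gg BV^{-3}\ge T^{4/3-73\eta}.
\]
Let $\eta$ tend to $0$ along a sequence. Combined with part (1), this proves part (2) of Theorem \ref{main}.

\section{Closed orbits}\label{sec:closed}

Suppose that $\mu$ is carried by a closed orbit. The Laplacian is then that of a hyperbolic orbifold of finite area, so there are finitely many $s_j$. By Smillie and Weiss \cite{SW}, $|z\wedge w|$ is bounded below for non-parallel holonomy vectors. Hence a centred disc of area $a$ contains $O(1+a)$ holonomy vectors, uniformly on the orbit. The same follows for centred ellipses. In particular $\Phi$ is bounded, and for each $z$
\begin{equation}\label{nst}
\#\{w\in\Lambda_\omega:\ |w|\le C|z|,\ |z\wedge w|\le a\}\ll_C1+a .
\end{equation}

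Fix a small $\eps>0$. Apply Proposition \ref{count} with $q=2$ and sum over dyadic scales. With $p(R)=\sum_jc_jR^{2s_j}\phi_j$, this gives
\begin{equation}\label{inmean}
\|N_A(\cdot,R)-p(R)\|_1\ll R^{1+\eps}.
\end{equation}
We have to make this estimate uniform in $R$.

Let $k\ge12/\eps$. Choose a smooth $\vartheta$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, such that the moments of orders $0,\dots,k-1$ of $\vartheta-\chi_{(-\infty,0]}$ vanish. Then $\psi(x)=\vartheta(2x)-\vartheta(x)$ is as in Lemma \ref{wave}(a). Let $T$ and $V$ be powers of $2$. For $1\le\rho\le2$ put
\[
N^V(\rho)=\sum_{|w|\le|z|,\ |z\wedge w|\le A}\vartheta\big(V(|z|/T-\rho)\big)=-\int N_A\big(\omega,T(\rho+x/V)\big)\vartheta'(x)\,dx .
\]

For $V\asymp T^\eps$, \eqref{inmean} and the vanishing moments show that $\sup_\rho|N^V(\rho)-p(\rho T)|$ has mean $O(T^{1+2\eps})$.

For $V=T^{10}$, \eqref{nst} bounds $|N^V(\rho)-N_A(\omega,\rho T)|$ by a constant times the number of $z$ with $||z|-\rho T|\le T/V$. This number is at most a constant plus the number of close pairs counted in Lemma \ref{wave}(b), taken for the family $\Lambda_\omega$. So the supremum over $\rho$ has mean $O(1+V^{-1/2}T^4)=O(1)$.

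\begin{lem}\label{last}
For $T^\eps\le V\le T^{10}$, the function $\sup_\rho|N^{2V}(\rho)-N^V(\rho)|$ has mean $O(T^{1+\eps})$.
\end{lem}

\begin{proof}
The difference is the sum of $\psi(V(|z|/T-\rho))$ over the pairs. The number of $w$ parallel to $z$ with $|w|\le|z|$ is a bounded invariant weight. So Lemma \ref{wave}(a) handles the parallel pairs.

For the others let $\xi=\Ree(w/z)$. Smoothing $\chi_{[-1,1]}$ at dyadic scales, we can write
\[
\chi_{\{|w|\le|z|\}}=\sum_{U}\psi_U(\xi)+O\big(\chi_{\{||\xi|-1|\le T^{-2}\}}\big).
\]
Here $U=1,2,4,\dots,T^2$, the function $\psi_U$ is supported in $\{||\xi|-1|\le2/U\}$, and $\psi_U^{(i)}=O(U^i)$. By \eqref{haar}, the mean number of pairs with $|z|\asymp T$ in the error term is $O(1)$.

Fix $U$, and let $S(\rho)=\sum\psi(V(|z|/T-\rho))\psi_U(\xi)$. As in Lemma \ref{wave}, it suffices to show that $|S(\rho)|^2$ has mean $O(T^{2+\eps}/V)$ for each $\rho$, and likewise with $\psi'$ in place of $\psi$. Restrict $z$ smoothly to a sector of angle $\pi/4$, and expand the square as a sum over quadruples $(z,w,z',w')$. Put $a_1=T^\eps(1+U/V)$.

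The mean number of pairs $(z,w)$ that contribute to $S(\rho)$ is $O(T^2/(UV))$. By \eqref{nst}, the quadruples with $|z\wedge z'|\le a_1$ therefore contribute $O(a_1T^2/(UV))=O(T^{2+\eps}/V)$.

On the orbit of any other quadruple we have $w=\beta z+\beta'z'$, where $\beta,\beta'$ are constant and $|\beta'|\le A/a_1$. In the coordinates \eqref{haar} for $(z,z')$,
\[
\xi=\beta+\beta'(r'/r)\cos\varphi,
\]
and there is a similar formula for $\xi'=\Ree(w'/z')$. So the $i$-th derivative of $\psi_U(\xi)\psi_U(\xi')$ with respect to $r/T$ is $O((1+U/a_1)^i)=O((VT^{-\eps})^i)$. With this extra factor, the integral \eqref{osc} is $O(T^{2-k\eps})$.

If the integrand is not identically zero, the coefficients of $w$ and $w'$ in the basis $z,z'$ are bounded. The orbit then gives mass $\gg T^2$ to the quadruples of vectors of length $O(T)$. Each surface has $O(T^4)$ such quadruples. So these orbits contribute $O(T^{4-k\eps})=O(T^2/V)$.
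\end{proof}

\subsection{End of proof of Theorem \ref{main}}

Sum Lemma \ref{last} over the $O(\log T)$ values of $V$. On a closed orbit, we find that
\[
\sup_{T\le R\le2T}|N_A(\omega,R)-p(R)|
\]
has mean $O(T^{1+2\eps})$. The Borel--Cantelli lemma along $T=2^n$ gives part (3). Parts (1) and (2) were proved in Sections \ref{sec:upper} and \ref{sec:lower}. \qed

\begin{thebibliography}{99}

\bibitem{ACM} J.~S. Athreya, Y. Cheung and H. Masur. Siegel--Veech transforms are in $L^2$. \emph{J. Mod. Dyn.} 14 (2019), 1--19.

\bibitem{AFM} J.~S. Athreya, S. Fairchild and H. Masur. Counting pairs of saddle connections. \emph{Adv. Math.} 431 (2023). arXiv:2201.08628.

\bibitem{AG} A. Avila and S. Gou\"ezel. Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow. \emph{Ann. of Math.} 178 (2013), 385--442.

\bibitem{Bo} E. Bonnafoux. Pairs of saddle connections of typical flat surfaces on fixed affine orbifolds. arXiv:2209.11862.

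\bibitem{BNRW} C. Burrin, A. Nevo, R. R\"uhr and B. Weiss. Effective counting for discrete lattice orbits in the plane via Eisenstein series. \emph{Enseign. Math.} 66 (2020). arXiv:1905.01493.

\bibitem{CW} D. Chen and A. Wright. The WYSIWYG compactification. \emph{J. Lond. Math. Soc.} 103 (2021). arXiv:1908.07436.

\bibitem{Do} B. Dozier. Measure bound for translation surfaces with short saddle connections. \emph{Geom. Funct. Anal.} 33 (2023). arXiv:2002.10026.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes. Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular 2-tori. \emph{Ann. of Math.} 161 (2005), 679--725.

\bibitem{EM} A. Eskin and H. Masur. Asymptotic formulas on flat surfaces. \emph{Ergodic Theory Dynam. Systems} 21 (2001), 443--478.

\bibitem{EMi} A. Eskin and M. Mirzakhani. Invariant and stationary measures for the $SL(2,\mathbb R)$ action on moduli space. \emph{Publ. Math. IH\'ES} 127 (2018), 95--324.

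\bibitem{GF} I. Gottlieb Fenves. Pair Siegel--Veech constants for branched covers of tori and Veech surfaces. arXiv:2611.24871.

\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie. Ergodicity of billiard flows and quadratic differentials. \emph{Ann. of Math.} 124 (1986), 293--311.

\bibitem{Ma} H. Masur. The growth rate of trajectories of a quadratic differential. \emph{Ergodic Theory Dynam. Systems} 10 (1990), 151--176.

\bibitem{MiW} Y. Minsky and B. Weiss. Nondivergence of horocyclic flows on moduli space. \emph{J. Reine Angew. Math.} 552 (2002), 131--177.

\bibitem{MW} M. Mirzakhani and A. Wright. The boundary of an affine invariant submanifold. \emph{Invent. Math.} 209 (2017), 927--984.

\bibitem{NRW} A. Nevo, R. R\"uhr and B. Weiss. Effective counting on translation surfaces. \emph{Adv. Math.} 360 (2020), 106890.

\bibitem{SW} J. Smillie and B. Weiss. Characterizations of lattice surfaces. \emph{Invent. Math.} 180 (2010), 535--557.

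\bibitem{Ve} W.~A. Veech. Siegel measures. \emph{Ann. of Math.} 148 (1998), 895--944.

\bibitem{Vo} Y. Vorobets. Periodic geodesics on generic translation surfaces. \emph{Contemp. Math.} 385 (2005), 205--258. Numbering as in arXiv:math/0307249.

\bibitem{Wr} A. Wright. Cylinder deformations in orbit closures of translation surfaces. \emph{Geom. Topol.} 19 (2015), 413--438.

\end{thebibliography}
\end{document}
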